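\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}

\def\m{\mathfrak m}
\def\p{\mathfrak p}
\def\q{\mathfrak q}
\def\Ring{\mathfrak R}
\def\PP{\mathfrak P}
\def\KK{\mathfrak K}
\def\D{\mathcal D}
\def\Z{\mathcal Z}
\def\N{\mathcal N}
\def\la{\langle}
\def\ra{\rangle}
\def\HH{\operatorname{H}}
\def\Tor{\operatorname{Tor}}
\def\Ext{\operatorname{Ext}}
\def\Hom{\operatorname{Hom}}
\def\RHom{\operatorname{RHom}}
\def\grade{\operatorname{grade}}
\def\height{\operatorname{ht}}
\def\cone{\operatorname{cone}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{data}[theorem]{Data}
\newtheorem{remark}[theorem]{Remark}
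\newtheorem{chunk}[theorem]{}
\numberwithin{equation}{theorem}

\begin{document}

\title[Rigidity of the two-step Tate complex]{Rigidity of the two-step Tate complex of an arbitrary ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be the minimal two-step Tate complex of an ideal $I$ whose first Koszul homology needs $g$ generators. Kustin and \c{S}ega proved that $I$ is a quasi-complete intersection (q.c.i.) if $g+1$ consecutive higher homology modules of $P$ vanish, provided that $0\le \mu(I)-g\le \grade I$. We drop this hypothesis and determine all sets of degrees in which the vanishing of $\HH(P)$ forces $I$ to be q.c.i. This is done for arbitrary, Cohen--Macaulay, Gorenstein, and Artinian local rings. We also find exactly the values of $\mu(I)$, $g$, and $\grade I$ for which the theorem of Kustin and \c{S}ega is true. Sharpness comes from a realization theorem which describes, up to a multiple, the lengths of the higher homology of $P$ over Artinian algebras when $g\le\mu(I)$.
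\end{abstract}

\maketitle

\section{Introduction.}

Let $I$ be a proper ideal in a Noetherian local ring $R$, let $K$ be the Koszul complex on a minimal set of $f$ generators of $I$, and let $g$ be the minimal number of generators of $\HH_1(K)$. Adjoining $g$ divided power variables to $K$ in order to kill $\HH_1(K)$ produces the two-step Tate complex $P$. By a theorem of Blanco, Majadas, and Rodicio \cite{BMR98}, this complex resolves $R/I$ precisely when $I$ is a quasi-complete intersection (q.c.i.) ideal in the sense of \cite{AHS13}. One would like to know how much of the homology of $P$ has to be checked. Following work of Lutz \cite{L16}, Kustin and \c{S}ega \cite[Thm.~6.4, Cor.~7.1]{KS18} proved that any $g+1$ consecutive positive degrees suffice, under the hypothesis
\[0\le f-g\le \grade I.\]
Every q.c.i.\ ideal has $\grade I=f-g$, so this hypothesis assumes a part of the conclusion.

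Our main result, Theorem~\ref{main}, answers the question with no hypothesis on $f$ or $\grade I$. The degrees $2,\dots,g+1$ always suffice. For $2\le g$, none of the degrees $2,\dots,g$ can be omitted, even if all other positive degrees are checked and $R$ is Artinian and Gorenstein. What is needed beyond $2,\dots,g$ depends on the ring. If $R$ is Gorenstein or Artinian, then nothing more is needed. If $R$ is Cohen--Macaulay, then it is necessary and sufficient to check one of the degrees $g+1,g+3,\dots$. In general, it is necessary and sufficient to check either infinitely many of these degrees, or $g$ consecutive degrees of which the first is even.

Corollary~\ref{range} shows that the theorem of Kustin and \c{S}ega remains true if $g\le 1$ or $f-g\le \grade I+1$, and that it fails for all other values of $f$, $g$, and $\grade I$. For instance, there is a four-generated ideal in an Artinian Gorenstein ring for which $\HH_i(P)\neq 0$ exactly when $i$ is $0$ or $2$.

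These examples come from Theorems~\ref{modules} and \ref{rings}. If $R$ is a finite dimensional local algebra over a field $k$, then $K$ is a differential graded (DG) module over an exterior algebra $\Lambda$ on $g$ variables, $\HH(P)=\Tor^\Lambda(k,K)$, and $K$ satisfies Serre's inequalities on partial Euler characteristics. We prove the converse: when $g\le f$ and $k$ is infinite, these inequalities and the equation $\HH_1(P)=0$ are the only restrictions, up to a multiple, on the lengths of the higher homology of $P$.

The positive results use the method of partial Euler characteristics, which is due to Lichtenbaum \cite{Li66} and was developed over complete intersections by Dao \cite{Da07}. The realization theorems are related to the description of Betti sequences over regular local rings by Berkesch, Erman, Kummini, and Sam \cite{BEKS12}, which corresponds to $g=0$, and to the modules of finite length and finite projective dimension of Dutta, Hochster, and McLaughlin \cite{DHM85}. Like Roberts and Srinivas \cite{RS03}, we obtain modules by modifying complexes with prescribed support. Here the length of every Tor module has to be controlled, not only their alternating sum, and the result has to be a ring. Further comparisons are made in Remark~\ref{compare}.

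\tableofcontents

\section{Notation, conventions, and preliminary results.}

\subsection{Terminology}
\begin{chunk}
Local rings are commutative and Noetherian. We write $\ell$ for length, $\mu$ for minimal number of generators, and $R\ltimes M$ for the trivial extension of $R$ by a module $M$. Congruences are modulo $2$.

Complexes are graded homologically, $\Sigma$ is the shift, and the \emph{fiber} of a morphism $\theta$ is $\Sigma^{-1}\cone\theta$. A complex \emph{lies in degrees} $[a,b]$ if its homology vanishes in all other degrees; it is \emph{acyclic} if it lies in degree $0$. A complex \emph{has finite length} if its total homology does, and then $\chi$ denotes its Euler characteristic.
\end{chunk}

\subsection{The two-step Tate complex.}
\begin{data}\label{tate}
Let $(R,\m)$ be a local ring, $I=(b_1,\dots,b_f)\subseteq\m$, and
\[K=R\la v_1,\dots,v_f\mid \partial v_i=b_i\ra\]
be the Koszul complex. Let $z_1,\dots,z_g$ be cycles in $K_1$, with $1\le g$. Define
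\[P=K\la w_1,\dots,w_g\mid \partial w_j=z_j\ra\quad\text{and}\quad s=f-g-\grade I,\]
where the $w_j$ are divided power variables of degree two. The data is \emph{minimal} if the $b_i$ minimally generate $I$ and the classes of the $z_j$ minimally generate $\HH_1(K)$. In this case, $P$ is the \emph{minimal two-step Tate complex} of $I$, and we say that $I$ has \emph{type} $(f,g)$.
\end{data}

\begin{chunk}\label{basic}
The ideal $I$ annihilates $\HH(K)$ and $\HH(P)$, and Data~\ref{tate} may be localized at any prime containing $I$. The top nonzero homology of $K$ is in degree $g+s$; see \cite[1.6.17]{BH}. If the data is minimal, then $\HH_1(P)=0$, $\grade I<f$, and $I$ is q.c.i.\ if and only if $P$ is acyclic; see \cite[Thm.~1]{BMR98}. (The excluded case $g=0$ is that of a regular sequence.)
\end{chunk}

\begin{chunk}\label{complete}
For minimal data with $g\le f$, Kustin and \c{S}ega \cite[Def.~3.2]{KS18} define the \emph{complete Tate complex} $T$. It is the fiber of an explicit map $P\to\Sigma^{f-g}\Hom_R(P,R)$, given by multiplication by $z_1\cdots z_g$. By \cite[Props.~4.3 and 5.3]{KS18}, the complexes $P$ and $T$ are obtained by base change from a resolution and a complete resolution of a module of finite CI-dimension and complexity $g$. Hence \cite[Thm.~4.9]{AB00} shows that the following are equivalent: $\HH_i(P)=0$ for $0\ll i$; $\HH_i(T)=0$ for $g+1$ consecutive $i$; $\HH_i(T)=0$ for $i\ll0$; and $T$ is exact.
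\end{chunk}

\subsection{The generic ring.}
\begin{chunk}\label{generic}
Let $k$ be a field and $1\le g\le f$. Let $Q$ be the localization of
\[k[\,b_i,c_{ij}\mid 1\le i\le f,\ 1\le j\le g\,]\Big/\Big(\sum_i b_ic_{ij}\ \Big|\ 1\le j\le g\Big)\]
at the ideal generated by the variables, and let $\m_Q$ be its maximal ideal. The $g$ equations form a regular sequence; see \cite[Prop.~5.3]{KS18}. We write $(b)$ and $(c)$ for the ideals generated by the two sets of variables, and we put $S=Q/(b)$ and $V=Q/(c)$. By \cite[Thm.~4]{T57}, the Tate complex $\PP$ on the $b_i$ and the cycles $z_j=\sum_ic_{ij}v_i$ is a free resolution of $S$.
\end{chunk}

\begin{observation}\label{recognize}
Let $R$ be a local $Q$-algebra which admits a $Q$-algebra homomorphism to $Q/\m_Q^2$. If $\Tor_1^Q(S,R)=0$, then $I=(b)R$ has type $(f,g)$ and its minimal two-step Tate complex is $\PP\otimes_QR$.
\end{observation}
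\begin{proof}
The $z_j$ generate $\HH_1(K)$ because $\HH_1(\PP\otimes_QR)=0$. The $b_i$ and $c_{ij}$ are linearly independent modulo the square of the maximal ideal of $R$; so $\mu(I)=f$. If $\sum_j a_jz_j$ is a boundary, then $\sum_ja_jc_{1j}\in I$, and therefore no $a_j$ is a unit.
\end{proof}

\subsection{Partial Euler characteristics.}
If $\HH_i(K)$ has finite length for $j\le i$, then set
\[\chi_j=\sum_{j\le i}(-1)^{i-j}\ell(\HH_i(K)).\]
If $R/I$ is Artinian and $\dim R<f$, then $\chi_0=0$; see \cite[4.7.6]{BH}. The next result is due to Serre and Lichtenbaum \cite{Li66}. We include a proof because we do not assume that $R/I$ is Artinian.

\begin{lemma}\label{serre}
Let $1\le j$. If $\bigoplus_{j\le i}\HH_i(K)$ is nonzero and has finite length, then $0<\chi_j$ and $\m$ is associated to $\HH_{j-1}(K)$.
\end{lemma}
\begin{proof}
Induct on $f$; the case $f=0$ is vacuous. Let $x=b_f$, let $H'_i$ be the Koszul homology of $b_1,\dots,b_{f-1}$, and put $N=H'_{j-1}$ and $H'=\bigoplus_{j\le i}H_i'$. The exact sequences
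\[0\to H_i'/xH_i'\to \HH_i(K)\to (0:_{H'_{i-1}}x)\to 0\]
show that $H'/xH'$ and $(0:_Nx)$ have finite length. Together with the associativity formula for multiplicities, they give
\[\chi_j=\ell(0:_Nx)+\sum_\p \ell\big(R/(\p,x)\big)\sum_{j\le i}(-1)^{i-j}\ell\big((H_i')_\p\big),\]
where $\p$ runs over the non-maximal primes in the support of $H'$. By induction, each such $\p$ contributes a positive term and is associated to $N$. If there is no such $\p$, then either $H'\ne0$ and $\m$ is associated to $N$, or $H'=0$ and $(0:_Nx)=\HH_j(K)$; both times $(0:_Nx)\neq0$.

Thus $0<\chi_j$. Moreover, the largest submodule $N_1$ of $N$ for which $N_1/xN_1$ has finite length is not zero. Since $(0:_Nx)$ has finite length, $(N_1:_Nx)=N_1$. Hence $0\ne N_1/xN_1\subseteq N/xN\subseteq \HH_{j-1}(K)$.
\end{proof}

\section{Gaps in the homology of the two-step Tate complex.}

This section contains the sufficient conditions of Theorem~\ref{main}. Data~\ref{tate} is in force. It is not assumed to be minimal, so we are free to localize.

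\begin{chunk}\label{ss}
Let $\Gamma=R\la w_1,\dots,w_g\ra$, and let $\tau_j$ be the operator which lowers the divided power of $w_j$ by one. Then $P=\Gamma\otimes_RK$, with differential $1\otimes\partial+\sum_j\tau_j\otimes z_j$; so $P$ is a DG module over $R[\tau]=R[\tau_1,\dots,\tau_g]$, where $\tau_j$ has degree $-2$. The subcomplexes $P^{(j)}=K\la w_1,\dots,w_j\ra$ fit into exact sequences
\begin{equation}\label{ses}
0\to P^{(j-1)}\to P^{(j)}\xrightarrow{\tau_j}\Sigma^2P^{(j)}\to0.
\end{equation}
For any DG $R[\tau]$-module $Y$, let $\mathcal KY$ be the total complex of the Koszul complex $\bigwedge^\bullet R^g\otimes_RY$, in which $\bigwedge^p$ has degree $p$ and the $\tau_j$ map $\bigwedge^p\otimes Y$ to $\bigwedge^{p+1}\otimes Y$. The finite filtration by $p$ gives a spectral sequence
\begin{equation}\label{E}
E^1_{p,q}=\HH_q(Y)^{\binom gp}\Longrightarrow \HH_{p+q}(\mathcal KY),\qquad d^r\colon E^r_{p,q}\to E^r_{p+r,\,q-r-1}.
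\end{equation}
Here $0\le p\le g$, so only $d^1,\dots,d^g$ occur, and $d^1$ is the Koszul differential of $\tau$ on $\HH(Y)$. By (\ref{ses}), the inclusion $K\subseteq \mathcal KP$ is a quasi-isomorphism. Unless we say otherwise, $Y=P$; thus (\ref{E}) converges to $\HH(K)$.
\end{chunk}

\begin{observation}\label{top}
If $\HH_i(P)=0$ for $0\ll i$, then the top nonzero homology of $P$ is in degree $s$.
\end{observation}
\begin{proof}
If it is in degree $u$, then $E^1_{g,u}$ survives and every term of larger total degree is zero. So $g+u=g+s$.
\end{proof}

\begin{chunk}\label{block}
Suppose that $1\le m$, that $\HH_q(P)=0$ for $m\le q<m+g$, and that $\HH_q(P)\neq0$ for some $q$ with $m\le q$. Localize at a prime which is minimal in the support of $\bigoplus_{m\le q}\HH_q(P)$, and put $a=m+g$. Now each term of (\ref{E}) of total degree at least $a$ has finite length. For $a\le i$, let $\varepsilon_i$ be the length of the part of $E^1$ of total degree $i$, and let $\rho_i$ be the sum of the lengths of the images of all differentials which start in total degree $i$. Then
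\begin{equation}\label{count}
\varepsilon_i=\ell(\HH_i(K))+\rho_i+\rho_{i+1}.
\end{equation}
Furthermore,
\begin{equation}\label{positive}
0<\chi_a+\rho_a.
\end{equation}
Otherwise, $\rho_a=0$ and, by Lemma~\ref{serre}, $\HH_i(K)=0$ for $a\le i$. Let $q$ be least with $a\le q$ and $\HH_q(P)\ne0$. No differential ends at $E_{0,q}$. Those which start there have target zero if $a<q$, and have image zero if $q=a$. So $\HH_q(K)\neq0$, which is a contradiction.
\end{chunk}

\begin{proposition}\label{two}
Let $1\le m<n$, with $n-m$ odd. If $\HH_q(P)=0$ for $m\le q<m+g$ and for $n\le q<n+g$, then $\HH_q(P)=0$ for all $q$ with $m\le q$.
\end{proposition}
\begin{proof}
If not, then adopt \ref{block} and put $a'=n+g$. A nonzero term $E^1_{p,q}$ has total degree in $[a,a'-1]$ if and only if $a\le q<n$. Each of these rows has alternating sum of lengths equal to zero. Since $a'-a$ is odd, (\ref{count}) yields
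\[0=\sum_{i=a}^{a'-1}(-1)^{i-a}\varepsilon_i=(\chi_a+\rho_a)+(\chi_{a'}+\rho_{a'}).\]
This contradicts (\ref{positive}) and Lemma~\ref{serre}.
\end{proof}

The next proof uses Gulliksen's finite generation argument \cite{G74}, in the manner of \cite{Da07}.

\begin{proposition}\label{asymptotic}
If $\HH_q(P)=0$ for $1\le q\le g$ and $P$ is not acyclic, then $\HH_q(P)\neq0$ for all large $q$ with $q\equiv g+1$.
\end{proposition}
\begin{proof}
For $g=1$, apply Proposition~\ref{two}. Assume $2\le g$ and adopt \ref{block} with $m=1$. By (\ref{ses}) and descending induction on $j$, the module $\HH_q(P^{(j)})$ has finite length for $g-j<q$. Let $N^{(j)}$ be the direct sum, over $g<q$, of the Matlis duals of the $\HH_q(P^{(j)})$. This is a graded $R[\tau_1,\dots,\tau_j]$-module, and (\ref{ses}) embeds $N^{(j)}/\tau_jN^{(j)}$ into $N^{(j-1)}$ in all degrees above $g+2$. By induction on $j$, each $N^{(j)}$ is finitely generated. It follows that $E^2_{p,q}=0$ for $0\ll q$ and that
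\[\sum_{g<q}\ell(\HH_q(P))\,t^q=\frac{h(t)}{(1-t^2)^g}\]
for some polynomial $h$.

Since $\HH_{g-1}(P)=\HH_g(P)=0$, the rows $g<q$ of $(E^1,d^1)$ form the direct sum of the complexes $\HH_n(P)\to \HH_{n-2}(P)^g\to\cdots$, with $\HH_0(P)$ omitted. The alternating sum of the lengths in the $n$-th complex is the coefficient of $t^n$ in $h$. Hence
\[h(-1)=\sum_{g<q}\sum_p(-1)^{p+q}\ell(E^2_{p,q}).\]
The only differentials which leave these rows start in total degree $g+1$. Passing to $E^\infty$ and using (\ref{positive}), we obtain
\[(-1)^{g+1}h(-1)=\chi_{g+1}+\rho_{g+1}>0.\]
Write $h=h'+h''$, where $h'$ collects the terms of degree congruent to $g+1$. The series $h''/(1-t^2)^g$ has non-negative coefficients; so $0\le h''(1)<h'(1)$. Thus, for large $q\equiv g+1$, the length of $\HH_q(P)$ is given by a nonzero polynomial in $q$.
\end{proof}

\begin{lemma}\label{cofree}
Let $Y$ be a DG $R[\tau]$-module and $a$ be an integer. Assume that $\HH_q(Y)=0$ for $a-g\le q<a$ and that $\HH_i(\mathcal KY)=0$ for $a<i$. Then $\HH_{a+n}(Y)\cong\Gamma_n\otimes_R\HH_a(Y)$ for $0\le n$, where $\Gamma_n$ is the component of $\Gamma$ of homological degree $n$.
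\end{lemma}
\begin{proof}
We may assume that $a=0$. We construct the isomorphisms, compatibly with $\tau$, by induction on $n$. Let $1\le n$. The Koszul complex of $\tau$ on $\Gamma$ is split exact at $\bigwedge^p$ for $1\le p$. So the inductive hypothesis gives $E^2_{p,q}=0$ for $1\le p$ and $-g\le q\le n-3$. Consequently, no nonzero $d^r$ with $2\le r$ starts or ends at $E_{0,n}$ or at $E_{1,n-2}$. It follows that $E^2_{0,n}=E^2_{1,n-2}=0$. (For $n=1$, the second term is already zero on the first page.) Thus
\[0\to \HH_n(Y)\to \HH_{n-2}(Y)^g\to \HH_{n-4}(Y)^{\binom g2}\]
is exact. The corresponding sequence for $\Gamma\otimes_R\HH_0(Y)$ is exact too, and the isomorphism extends to degree $n$.
\end{proof}

\begin{proposition}\label{special}
Assume that $\HH_q(P)=0$ for $1\le q\le g$ and that $\height I<f$.
\begin{enumerate}[\rm(a)]
\item If $R/I$ is Artinian, then $P$ is acyclic.
\item If $\grade I=\height I$, then $s=0$ and $\HH_{g+1+n}(P)\cong\Gamma_n\otimes_R\HH_{g+1}(P)$ for $0\le n$.
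\item If $R$ is Gorenstein and $2\le g$, then $P$ is acyclic.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Suppose not, and adopt \ref{block} with $m=1$. All terms of (\ref{E}) have finite length, so (\ref{count}) holds for every $i$. The nonzero terms of total degree at most $g$ make up the row $q=0$. Therefore
\[0=\sum_{i=0}^g(-1)^i\varepsilon_i=\chi_0+(-1)^g(\chi_{g+1}+\rho_{g+1}).\]
Since $\chi_0=0$, this contradicts (\ref{positive}).

\medskip\noindent(b) Choose a prime $\p\supseteq I$ of height $\grade I$. Then $\grade I_\p=\grade I$, and $P_\p$ is acyclic by (a). Observation~\ref{top} gives $s=0$. Hence $\HH_i(K)=0$ for $g<i$, and Lemma~\ref{cofree} applies with $a=g+1$.

\medskip\noindent(c) Suppose not. By (b), $\grade I=f-g$. Localize as in \ref{block}, with $m=1$, and put $r=f-g$ and $d=\dim R$. Then $r\le\grade I\le d$. Let $P^*=\Hom_R(P,R)$. In the spectral sequence $\Ext^p_R(\HH_q(P),R)\Rightarrow\HH^{p+q}(P^*)$, a nonzero term has either $q=0$ and $r\le p\le d$, or $g<q$ and $p=d$. Thus
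\begin{equation}\label{dualgap}
\HH^j(P^*)=0\quad\text{for $j<r$ and for $d<j\le d+g$.}
\end{equation}
Let $U=R[\tau]\otimes_RK$, with differential $1\otimes\partial+\sum_j\tau_j\otimes z_j$. The self-duality of the DG $K$-module $K$ gives an isomorphism of complexes $U\cong\Sigma^fP^*$. The \v{C}ech complex of $\tau$ gives an exact sequence of DG $R[\tau]$-modules
\[0\to U\to\bigoplus_jU_{\tau_j}\to\cdots\to U_{\tau_1\cdots\tau_g}\to\Sigma^{2g}P\to0.\]
So a shift $\Theta$ of the total complex of the localized terms fits into an exact triangle $\Theta\to P\to\Sigma^rP^*\to$. Some $\tau_j$ is invertible on each summand of each localized term; hence $\mathcal K\Theta$ is exact.

By (\ref{dualgap}), $\HH_i(\Theta)\cong\HH_i(P)$ for $1\le i$. Also $\HH_i(\Theta)\cong\HH^{r-1-i}(P^*)$ for $i\le-2$. Hence $\HH_i(\Theta)=0$ for $a-g\le i<a$, where $a=r-1-d<0$. Lemma~\ref{cofree} gives $\HH_{a+n}(\Theta)\cong\Gamma_n\otimes_R\HH_a(\Theta)$ for $0\le n$. Since $\HH_1(\Theta)=\HH_2(\Theta)=0$, we conclude that $\HH_a(\Theta)=0$. It follows that $P$ is acyclic, which is a contradiction.
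\end{proof}

\section{Complexes supported on lines.}

The goal of this section is Proposition~\ref{lines}. We start with a DG module over an exterior algebra and adjoin the variables $b_1,b_2,\dots$ one at a time. Each new variable creates homology along a line through the origin. We remove this homology without changing the lengths that interest us.

\begin{data}\label{levels}
Fix an infinite field $k$ and a positive integer $g$. For $0\le d$, let $\Ring_d$ be the localization at the origin of $k[\,b_i,c_{ij}\mid 1\le i\le d,\ 1\le j\le g\,]$, and let $V_d=\Ring_d/(c)$. Define DG algebras
\begin{align*}
Q_d&=\Ring_d\la\zeta_1,\dots,\zeta_g\mid\partial\zeta_j=\textstyle\sum_ib_ic_{ij}\ra,\\
\KK_d&=Q_d\la v_1,\dots,v_d\mid\partial v_i=b_i\ra,\quad\text{and}\\
\PP_d&=\KK_d\la w_1,\dots,w_g\mid\partial w_j=\textstyle\sum_ic_{ij}v_i-\zeta_j\ra.
\end{align*}
Let $\D_d$ be the full subcategory of the derived category of $Q_d$ whose objects have total homology which is finitely generated over $\Ring_d$ and is annihilated by a power of $(c)$. This is an $\Ring_d$-linear triangulated category, and its Hom modules commute with localization. For $X\in\D_d$, let $\lambda(X)$ be the list of the (finite) lengths
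\[\ell\big(\HH_i(\PP_d\otimes_{Q_d}X)\big)\quad\text{and}\quad\ell\big(\HH_i(\KK_d\otimes_{Q_d}X)\big),\quad\text{for $i\in\mathbb Z$.}\]
The ring $\Lambda=Q_0$ is an exterior algebra over $k$, and $\PP_0$ resolves $k$. So, for $A\in\D_0$, the list $\lambda(A)$ records the dimensions of $\Tor^\Lambda_i(k,A)$ and $\HH_i(A)$.
\end{data}

\begin{chunk}\label{facts}
We use four facts about Data~\ref{levels}.

\smallskip\noindent(a) \emph{If $\theta,\theta'\colon X\to Y$ differ by an element of $(b)\Hom(X,Y)$, then $\lambda(\cone\theta)=\lambda(\cone\theta')$.} Indeed, $(b)$ annihilates $\HH(\PP_d\otimes-)$ and $\HH(\KK_d\otimes-)$; so $\theta$ and $\theta'$ induce the same maps in the two long exact sequences.

\smallskip\noindent(b) The ring $\Ring'=\Ring_{d+1}/(c_{d+1,1},\dots,c_{d+1,g})$ is a localization of $\Ring_d[b_{d+1}]$, and $Q_d\otimes_{\Ring_d}\Ring'$ is a quotient of $Q_{d+1}$. Hence $X^+=X\otimes_{\Ring_d}\Ring'$ defines an exact functor $\D_d\to\D_{d+1}$. \emph{One has $\lambda(X^+)=\lambda(X)$.} Indeed, $\PP_{d+1}\otimes X^+$ is the tensor product over $\Ring_d$ of $\PP_d\otimes X$ with the Koszul complex of $b_{d+1}$ on $\Ring'$; and the same holds for $\KK$.

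\smallskip\noindent(c) A \emph{line} is a prime $\p$ of $\Ring_d$ generated by $(c)$ and $d-1$ independent linear forms in the $b_i$. The group $\mathrm{GL}_d(k)$ acts on $Q_d$, linearly on the $b_i$ and contragrediently on the $c_{ij}$. This action preserves $\lambda$ and is transitive on lines. Some $b_i$ is a unit at $\p$; so $(Q_d)_\p$ is quasi-isomorphic to the regular local ring $O=\HH_0(Q_d)_\p$. We view $X_\p$ as a complex over $O$ and write $\kappa$ for the residue field of $O$.

By clearing denominators, one sees that \emph{every morphism $X_\p\to Y_\p$ is a unit multiple of the localization of an element of $(b)\Hom(X,Y)$.} A complex of finite length over $O$ is an iterated extension of shifts of $\kappa$. So it is the localization of an object of $\D_d$ which is \emph{supported on the line}, that is, which vanishes at all non-maximal primes other than $\p$.

\smallskip\noindent(d) \emph{Suppose that $\KK_d\otimes X$ lies in degrees $[0,f]$. Then $X$ has no negative homology. If $\q\supseteq(c)$ is prime and the top nonzero homology $\HH_u(X_\q)$ has finite length, then $u\le f-\dim (V_d)_\q$.} Indeed, view $V_d$ as the subring $k[b]_{(b)}$ of $\Ring_d$. Then $\HH(X)$ is finitely generated over $V_d$, and the minimal free resolution of $X$ over $V_d$ is zero outside the degrees $0,\dots,f$. On the other hand, the projective dimension of $X_\q$ over $(V_d)_\q$ is $u+\dim(V_d)_\q$.
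\end{chunk}

\begin{lemma}\label{glue}
Let $X\in\D_d$, $\p$ be a line, and $X_\p\cong B'\oplus B''\oplus C$. Let $B'\to B\to B''\to\Sigma B'$ be an exact triangle over $O$ in which $B'$ or $B''$ has finite length. Then there exists $X'\in\D_d$ with $\lambda(X')=\lambda(X)$, $X'_\p\cong B\oplus C$, and $X'_\q\cong X_\q$ for all other non-maximal primes $\q$.
\end{lemma}
\begin{proof}
We may absorb $C$ into one end of the triangle, so that the other end still has finite length; thus we assume $C=0$. Use \ref{facts}(c) to extend either the inclusion of $B'$ or the projection to $B''$. This gives a triangle $Y'\to X\to Y''\xrightarrow{\theta}\Sigma Y'$ with $Y'_\p\cong B'$, $Y''_\p\cong B''$, and $\theta_\p=0$, in which $Y'$ or $Y''$ is supported on the line. Choose $\delta\in(b)\Hom(Y'',\Sigma Y')$ so that $\delta_\p$ is a unit multiple of the given map $B''\to\Sigma B'$. By \ref{facts}(a), the fiber $X'$ of $\theta+\delta$ has the required properties.
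\end{proof}

We refer to this operation as \emph{gluing}. By gluing, one can delete a summand $B\oplus\Sigma B$ of finite length. By repeated gluing, one can replace a summand $\bigoplus_j\Sigma^j\kappa^{m_j}$ by any complex whose $j$-th homology has length $m_j$ for all $j$.

\begin{lemma}\label{embed}
Let $O$ be a regular local ring, $Y$ be a complex over $O$ with finitely generated total homology, and $e$ be an integer.
\begin{enumerate}[\rm(a)]
\item If $H\subseteq\HH_e(Y)$ has finite length, then there are a module $G$ of finite length and a morphism $Y\to\Sigma^eG$ which is injective on $H$.
\item Assume that $\HH_e(Y)$ has finite length, and let $C$ be a complex of finite length. Then there is one module $G$ of finite length such that, for every exact triangle $Y\to B\to C\to$, some morphism $B\to\Sigma^eG$ is injective on $\HH_e(B)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We may assume that each $Y_i$ is finitely generated. Extend the embedding of $H$ in its injective hull to $Y_e/\partial Y_{e+1}$, and let $G$ be the image.

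(b) Choose $Y\to\Sigma^eG_0$ injective on $\HH_e(Y)$, as in (a). Complete it to a morphism from the given triangle to a triangle $\Sigma^eG_0\to\overline B\to C\to$, which is the identity on $C$. A diagram chase shows that $\HH_e(B)\to\HH_e(\overline B)$ is injective. The length of $\HH(\overline B)$ is at most $n=1+\ell(G_0)+\ell(\HH(C))$; so the $n$-th power of the maximal ideal annihilates the identity morphism of $\overline B$.

Let $\overline O$ be the quotient of $O$ by the $n$-th powers of a regular system of parameters. Resolving $\overline O$ by a Koszul complex, we see that $\overline B$ is a retract of $\RHom_O(\overline O,\overline B)$, which is a complex of $\overline O$-modules. The ring $\overline O$ is self-injective. Hence $\HH_e(\overline B)$ embeds in $G=\overline O^{\,n}$, and every homomorphism $\HH_e(\RHom_O(\overline O,\overline B))\to G$ is induced by a morphism to $\Sigma^eG$. This $G$ does not depend on the triangle.
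\end{proof}

\begin{data}\label{A}
Retain Data~\ref{levels}. Let $f$ be an integer with $\max\{2,g\}\le f$, and let $A\in\D_0$ satisfy
\begin{equation}\label{serreA}
\sum_i\dim_k\HH_i(A)\,t^i=\epsilon+(1+t)\sum_{i=0}^{f-1}\pi_it^i,\quad\text{with $0\le\epsilon$ and $0<\pi_i$ for all $i$.}
\end{equation}
An object $X$ of $\D_d$ is a \emph{model} if $\lambda(X)=n\lambda(A)$ for some non-negative integer $n$; it is a \emph{nonzero model} if $n$ is positive. A complex is \emph{negligible} if it is exact (when $\epsilon=0$), or if it is acyclic (when $0<\epsilon$).
\end{data}

\begin{proposition}\label{lines}
Adopt Data~{\rm\ref{A}}. Let $2\le d\le f$, $\p$ be a line of $\Ring_d$, and $J$ be a complex of finite length over $O$ which lies in degrees $[0,f-d+1]$. Then there is a nonzero model $X\in\D_d$ such that $X_\p$ is the direct sum of $J$ and a negligible complex, and $X$ is negligible at every other non-maximal prime.
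\end{proposition}

\begin{proof}
Induct on $d$. Put $e=f-d+1$, $x=b_{d-1}$, and $y=b_d$; notice that $1\le e$. For $\beta\in k$, let $\p_\beta$ be the line generated by $(c)$, $b_1,\dots,b_{d-2}$, and $x-\beta y$. We may assume that $\p=\p_0$.

\medskip\noindent{\bf Step 1. A family of models.}
Let $L=V_{d-1}/(b_1,\dots,b_{d-2})$, and let $\p'$ be the corresponding line of $\Ring_{d-1}$. There are a finite dimensional graded vector space $W$, which is nonzero exactly in the degrees $0,\dots,e$, and a nonzero model $X'\in\D_{d-1}$ such that
\[X'_{\p'}\cong \big(\kappa\otimes_k(W\oplus\Sigma W)\big)\oplus(\text{a negligible complex})\]
and $X'$ is negligible at all other non-maximal primes. For $2<d$, this follows from the inductive hypothesis. For $d=2$, take $X'=A^+$ and $\dim W_i=\pi_i$. In this case, the only non-maximal prime containing $(c)$ is $\p'$, the ring $O$ at $\p'$ is the field $k(b_1)$, and the assertion is (\ref{serreA}).

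Extend the projection onto the first summand, up to a unit, to a morphism $X'\to L\otimes_k(W\oplus\Sigma W)$. Its fiber is negligible at every non-maximal prime. The connecting morphism vanishes at every non-maximal prime, so it is annihilated by $x^a$ for some $a$. Apply $(-)^+$ and write $N=L^+\otimes_kW$, where $L^+=k[x,y]_{(x,y)}$. We obtain a triangle
\[\Sigma^{-1}N\oplus N\xrightarrow{(\theta_0,\theta_1)}Y\to (X')^+\to\]
in $\D_d$, with $x^a\theta_0=0$ and $x^a\theta_1=0$, in which $Y$ is negligible at every non-maximal prime except possibly $\p_0$.

Let $Y\xrightarrow{\iota}Y_1\to N\to$ be the triangle with $Y_1=\cone\theta_0$. Then $(X')^+\cong\cone(\iota\theta_1)$. Since $x^a\theta_0=0$, there is a morphism $\sigma\colon N\to Y_1$ whose composition with $Y_1\to N$ is $x^a$. Fix a homogeneous basis of $W$. Let $u$ be any diagonal endomorphism of $N$ each of whose diagonal entries is $x$ times a (possibly empty) product of distinct forms $x-\beta y$ with $\beta\neq0$. Define
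\[X(u)=\cone(\iota\theta_1+\sigma u\colon N\to Y_1).\]
This is a nonzero model by \ref{facts}(a), and the octahedral axiom gives a triangle
\begin{equation}\label{Xu}
Y\to X(u)\to N/x^auN\to.
\end{equation}
Where $x$ is a unit, $\theta_0$ and $\theta_1$ vanish and $(\iota,\sigma)\colon Y\oplus N\to Y_1$ is an isomorphism; so there $X(u)\cong Y\oplus N/uN$. Thus, for $\beta\neq0$, the complex $X(u)_{\p_\beta}$ is the direct sum of a negligible complex and one copy of $\Sigma^j\kappa$ for each basis element of degree $j$ whose entry in $u$ is divisible by $x-\beta y$. At non-maximal primes which are not of the form $\p_\beta$, (\ref{Xu}) shows that $X(u)$ is negligible.

\medskip\noindent{\bf Step 2. The complex at $\p_0$ can be removed at bounded cost.}
Let $B=X(u)_{\p_0}$. At $\p_0$, the outer terms of (\ref{Xu}) do not depend on $u$. The third term has finite length, and so does $\HH_i(Y_{\p_0})$ for $i\ne0$ (for all $i$, if $\epsilon=0$). So the lengths of the corresponding modules $\HH_i(B)$ are bounded independently of $u$. If $\epsilon=0$, then $\chi(B)$ does not depend on $u$. By \ref{facts}(d), $B$ lies in degrees $[0,e]$.

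Lemma~\ref{embed}(b) provides a module $G$ of finite length, independent of $u$, and a morphism $B\to\Sigma^eG$ which is injective on $\HH_e$. Its fiber $B'$ lies in degrees $[0,e-1]$ and is obtained from $\Sigma^{e-1}G\oplus B$ by gluing. Let $B''=B'$ if $\epsilon=0$; otherwise, let $B''$ be the truncation of $B'$ which retains the homology in positive degrees. The cone of $B''\to B'$ is negligible and is obtained from $B'\oplus\Sigma B''$ by gluing. The complexes $\Sigma^{e-1}G$, $\Sigma B''$, and $J$ lie in degrees $[0,e]$ and have bounded length. We conclude that there is an integer $\gamma$, \emph{independent of $u$}, with the following property.

\smallskip\noindent$(*)$ By gluing $B$ with at most $\gamma$ summands of the form $\Sigma^j\kappa$, $0\le j\le e$, one can obtain a negligible complex; and one can also obtain the direct sum of $J$ and a negligible complex.

\medskip\noindent{\bf Step 3. Translates supply the summands.}
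Put $J_0=J$, and $J_\beta=0$ for $\beta\ne0$. Let $\eta_\beta=\chi(J_\beta)-\chi(B)$ if $\epsilon=0$, and $\eta_\beta=\gamma$ otherwise. Let $\gamma'=\gamma+\max_\beta|\eta_\beta|$ and
\[m_\beta(t)=\sum_{j=0}^em_{\beta,j}t^j=\eta_\beta+\gamma'(1+t)(1+t+\dots+t^{e-1}).\]
At most two different polynomials occur, and their coefficients are non-negative. Choose a finite set $\Omega\subseteq k$ which contains $0$ and has more than $\max m_{\beta,j}$ elements.

For $\alpha\in\Omega$, let $X_\alpha$ be the translate of a model $X(u_\alpha)$ by a linear change of the coordinates $x,y$ which moves each $\p_\beta$ to $\p_{\alpha+\beta}$. The $u_\alpha$ are chosen as follows. For each $\beta\in\Omega$ and $0\le j\le e$, pick $m_{\beta,j}$ elements $\alpha\in\Omega\setminus\{\beta\}$. For each of these $\alpha$, put the factor $x-(\beta-\alpha)y$ into the entry of $u_\alpha$ at the first basis element of degree $j$. Use no other factors besides $x$.

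The nonzero model $X=\bigoplus_\alpha X_\alpha$ is negligible at all non-maximal primes other than the $\p_\beta$ with $\beta\in\Omega$. At such a $\p_\beta$, it is the direct sum of a translate of a complex $B$ as in Step 2, a negligible complex, and $\bigoplus_j\Sigma^j\kappa^{m_{\beta,j}}$.

Let the polynomial $\nu(t)$ count the summands which $(*)$ requires in order to turn this $B$ into the direct sum of $J_\beta$ and a negligible complex. Then $\nu(1)\le\gamma$; so
\[\nu(t)=\nu(-1)+(1+t)\sum_{j=0}^{e-1}\nu_jt^j,\quad\text{with $|\nu(-1)|\le\gamma$ and $|\nu_j|\le\gamma$.}\]
If $\epsilon=0$, then $\nu(-1)=\eta_\beta$, because gluing preserves Euler characteristics. In both cases,
\[m_\beta(t)-\nu(t)=\big(\eta_\beta-\nu(-1)\big)+(1+t)\sum_{j=0}^{e-1}(\gamma'-\nu_j)t^j,\]
where $\eta_\beta-\nu(-1)$ and the $\gamma'-\nu_j$ are non-negative. So the required summands are present. The unused ones consist of pairs $\Sigma^j\kappa\oplus\Sigma^{j+1}\kappa$, which we delete, and $\kappa^{\eta_\beta-\nu(-1)}$, which is negligible. Gluing at one line does not affect the others. After we have glued at every $\p_\beta$, the model has the asserted form.
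\end{proof}

\section{The realization theorems.}

In this section, $Q$, $S$, and $V$ are the rings of \ref{generic}. The map $Q_f\to Q$ is a quasi-isomorphism. So we may identify the objects of $\D_f$ with complexes of $Q$-modules, and the functor $\PP_f\otimes_{Q_f}-$ with $\PP\otimes_Q-$.

\begin{theorem}\label{modules}
Adopt Data~{\rm\ref{A}}. There are a positive integer $n$ and a finitely generated $Q$-module $M$ with
\[\ell\big(\Tor_i^Q(S,M)\big)=n\dim_k\Tor_i^\Lambda(k,A)\quad\text{for all $i$.}\]
If $\epsilon=0$, then $M$ can be chosen of finite length.
\end{theorem}
\begin{proof}
Apply Proposition~\ref{lines} with $d=f$ and $J=0$. The homology of the resulting model has finite length in every nonzero degree, and in every degree if $\epsilon=0$. By \ref{facts}(d), the model is isomorphic to a module.
\end{proof}

The ring $Q\ltimes M$ is never Artinian. To cut it down, we use the modules
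\[Z_r=V/(b_1,\dots,b_r),\quad\text{for $1\le r\le f$.}\]

\begin{lemma}\label{gadget}
Adopt Data~{\rm\ref{A}} with $\epsilon=0$. For $1\le r\le f$, there are a $Q$-module $Y_r$ of finite length and a homomorphism $\theta_r\colon Z_r\to Y_r$ whose cone is a model.
\end{lemma}
\begin{proof}
For $r\le d\le f$, we construct a triangle $Z\to Y\to X\to\Sigma Z$ in $\D_d$ in which $Z=V_d/(b_1,\dots,b_r)$, $X$ is a model, and $Y$ has finite length. In any triangle with this $Z$ and with $X$ a model, $\KK_d\otimes Y$ lies in degrees $[0,f]$. So the case $d=f$ proves the lemma, by \ref{facts}(d). For $d=r$, take $Y=Z=k$ and $X=0$.

Let $r<d$, and put $e=f-d+1$. Apply $(-)^+$ to the triangle for $d-1$. This gives a triangle as above, except that $Y$ is only supported on a line $\p$. By \ref{facts}(d), $Y_\p$ lies in degrees $[0,e]$. Since $1\le e$, the map $\HH_e(Y)\to\HH_e(X)$ is injective. Lemma~\ref{embed}(a) gives a module $G$ of finite length and a morphism $X_\p\to\Sigma^eG$ which is injective on $\HH_e(Y_\p)$.

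By Proposition~\ref{lines}, there is a model $X_1$, supported on the line, with $(X_1)_\p\cong\Sigma^{e-1}G$. Extend the last morphism, up to a unit, to $\delta\in(b)\Hom(X,\Sigma X_1)$. By \ref{facts}(a), the fiber $X'$ of $\delta$ satisfies $\lambda(X')=\lambda(X)+\lambda(X_1)$; so it is a model. Let $Y'$ be the fiber of $X'\to X\to\Sigma Z$. By the octahedral axiom, $Y'$ is also the fiber of $Y\to X\xrightarrow{\delta}\Sigma X_1$. Thus $Y'$ is supported on the line, and $Y'_\p$ lies in degrees $[0,e-1]$.

By Proposition~\ref{lines} again, there is a model $X_2$, supported on the line, with $(X_2)_\p\cong\Sigma Y'_\p$. Choose $\delta'\in(b)\Hom(\Sigma^{-1}X_2,Y')$ which is an isomorphism at $\p$. Then $Y''=\cone\delta'$ has finite length. The cone of $Z\to Y'\to Y''$ is isomorphic to the cone of $\Sigma^{-1}X_2\xrightarrow{\delta'}Y'\to X'$, and this is a model by \ref{facts}(a).
\end{proof}

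\begin{theorem}\label{rings}
Adopt Data~{\rm\ref{A}}. Assume that $\epsilon=0$ and $\Tor_1^\Lambda(k,A)=0$. Then there are a positive integer $n$, a finite dimensional local $k$-algebra $R$, and an ideal of type $(f,g)$ in $R$ whose minimal two-step Tate complex $P$ satisfies
\[\ell(\HH_i(P))=n\dim_k\Tor_i^\Lambda(k,A)\quad\text{for $1\le i$.}\]
\end{theorem}
\begin{proof}
Choose $p$, with $2\le p$, so that $\m_Q^p$ annihilates the module $M$ of Theorem~\ref{modules} and the modules $Y_r$ of Lemma~\ref{gadget}. Call a module-finite local $Q$-algebra $R$, together with a $Q$-algebra homomorphism $\varphi\colon R\to Q/\m_Q^p$, \emph{admissible} if
\begin{enumerate}[\rm(1)]
\item $R=Q\cdot1+\mathfrak n$ for some $Q$-submodule $\mathfrak n\subseteq\ker\varphi$ of finite length;
\item the $Q$-module $R$ has a finite filtration with factors among $Z_g,\dots,Z_f$; and
\item there is a non-negative integer $n$ such that $\Tor_i^Q(S,R)$ has length $n\dim_k\Tor_i^\Lambda(k,A)$ for $1\le i$.
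\end{enumerate}
An admissible algebra acts on $M$ and on the $Y_r$ through $\varphi$.

Consider the $fg$ elements $c_{jj}-b_j$ and $c_{ij}$, for $i\neq j$. The quotient of $Q$ by these elements is isomorphic to the ring $V/(b_1^2,\dots,b_g^2)$, of dimension $\dim Q-fg$. So they form a regular sequence on $Q$, as they do on $S$. This quotient has a filtration whose factors are copies of $Z_g$. It follows that the quotient of $Q$ by the $p$-th powers of these elements is admissible, with $\mathfrak n=0$ and $n=0$.

Suppose that $R$ is admissible and not Artinian. Let $Z_r$, with $r<f$, be the lowest factor in (2) which is different from $Z_f=k$. It is generated by the class of an element $x\in R$ modulo a $Q$-submodule $R'$ of finite length. Choose $a$, with $p\le a$, so that $\m_Q^{a-1}(R'+\mathfrak n)=0$. The annihilator of $Z_r$ kills $b_{r+1}^{a-1}x$. Hence $1\mapsto b_{r+1}^ax$ defines a homomorphism $\delta\in(b)\Hom_Q(Z_r,R)$. It is injective, and its image meets $R'$ in zero. The image of
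\[(\delta,\theta_r)\colon Z_r\to R\ltimes Y_r\]
is annihilated by $\mathfrak n\oplus Y_r$, because $b_{r+1}^a\mathfrak n=0$, $\varphi(\mathfrak n)=0$, and $\varphi(b_{r+1}^ax)=0$. By (1), this image is an ideal. Let $R_1$ be the quotient ring.

The map $\varphi$ induces a map on $R_1$, and (1) holds with the image of $\mathfrak n\oplus Y_r$. By \ref{facts}(a), $\lambda(R_1)=\lambda(R)+\lambda(\cone\theta_r)$; so (3) holds. The exact sequence
\[0\to Y_r\to R_1\to R/\delta(Z_r)\to0\]
shows that (2) holds: one factor $Z_r$ has been replaced by $a$ factors $Z_{r+1}$ and some factors $Z_f$. Thus $R_1$ is admissible, and the list of the numbers of factors $Z_g,\dots,Z_{f-1}$ has decreased in the lexicographic order.

After finitely many steps, we reach an admissible algebra of finite length. Its trivial extension by $M$ satisfies (3) with $n$ positive. Observation~\ref{recognize} completes the proof.
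\end{proof}

\begin{remark}
The hypotheses of Theorem~\ref{rings} exclude nothing. Indeed, let $I$ have type $(f,g)$ in a finite dimensional local $k$-algebra, and let $\zeta_j$ act on $A=K$ as $-z_j$. Then $\PP_0\otimes_\Lambda A=P$. Moreover, $\chi_0=0$ and $\HH_f(K)\neq0$; so Lemma~\ref{serre} shows that (\ref{serreA}) holds with $\epsilon=0$. Thus, for $\max\{2,g\}\le f$, Theorem~\ref{rings} describes all of the sequences $(\ell(\HH_i(P)))_{1\le i}$ over such algebras, up to positive rational multiples.
\end{remark}

\begin{corollary}\label{patterns}
Let $1\le g$ and $2\le s$. Let $\N\subseteq\{0,2,3,\dots,s\}$ be a set which contains $0$ and $s$, and whose consecutive elements differ by at most $g$. Then there is an ideal of type $(g+s,g)$ in an Artinian local ring $R$ such that $\HH_i(P)\neq0$ exactly when $i\in\N$. If $\N=s-\N$, then $R$ can be chosen Gorenstein.
\end{corollary}
\begin{proof}
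Take $f=g+s$ and $A=\bigoplus_{j\in\N}\Sigma^j\Lambda$. Then (\ref{serreA}) holds with $\epsilon=0$ and $\sum_i\pi_it^i=(1+t)^{g-1}\sum_{j\in\N}t^j$. Theorem~\ref{rings} gives $R$.

Let $\omega=\Hom_k(R,k)$. The complex $T$ is exact by \ref{complete}; so $\HH^i(\Hom_R(P,R))\cong\HH_{s-i}(P)$. Therefore $\HH_i(P\otimes_R\omega)\neq0$ exactly when $s-i\in\N$. If $\N=s-\N$, then Observation~\ref{recognize} applies to the Gorenstein ring $R\ltimes\omega$, and the resulting Tate complex is $P\oplus(P\otimes_R\omega)$.
\end{proof}

\section{The main theorem.}

Since $\HH_1(P)=0$ for minimal data, there is no loss in counting $1$ among the degrees to be checked.

\begin{definition}
Fix a positive integer $g$. A set $\Z$ of positive integers, with $1\in\Z$, is a \emph{test set} for a class of local rings if the following holds. Whenever $I$ is an ideal of type $(f,g)$, for any $f$, in a ring of the class, and the minimal two-step Tate complex $P$ of $I$ satisfies $\HH_i(P)=0$ for all $i\in\Z$, the ideal $I$ is q.c.i.
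\end{definition}

\begin{theorem}\label{main}
Let $1\le g$, and let $\Z$ be a set of positive integers which contains $1$.
\begin{enumerate}[\rm(a)]
\item $\Z$ is a test set for all local rings if and only if $\{1,\dots,g\}\subseteq\Z$ and at least one of the following holds{\rm:}
\begin{enumerate}[\rm(i)]
\item $\Z$ contains $g$ consecutive integers, the least of which is even{\rm;} or
\item $\Z$ contains infinitely many of the integers $g+1,g+3,g+5,\dots$.
\end{enumerate}
\item $\Z$ is a test set for Cohen--Macaulay local rings if and only if $\{1,\dots,g\}\subseteq\Z$ and $\Z$ contains at least one of the integers $g+1,g+3,g+5,\dots$.
\item If $2\le g$, then the following are equivalent{\rm:}
\begin{enumerate}[\rm(i)]
\item $\Z$ is a test set for Gorenstein local rings{\rm;}
\item $\Z$ is a test set for Artinian local rings{\rm;}
\item $\Z$ is a test set for Artinian Gorenstein local rings{\rm;} and
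\item $\{1,\dots,g\}\subseteq\Z$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
We first prove that the conditions are sufficient. By \ref{basic}, we must show that $P$ is acyclic. For (a), apply Proposition~\ref{two} with $m=1$, or Proposition~\ref{asymptotic}. In a Cohen--Macaulay ring, $\height I=\grade I<f$. So (b) follows from Proposition~\ref{special}(b), and (c) follows from Proposition~\ref{special}(a) and (c).

We turn to necessity. Suppose that $2\le j\le g$ and $j\notin\Z$. Corollary~\ref{patterns}, with $\N=\{0,j\}$, shows that $\Z$ is not a test set for Artinian Gorenstein rings. This completes (c). For the rest of the proof, we may assume that $\{1,\dots,g\}\subseteq\Z$.

\medskip\noindent(b) We adapt an example of Avramov and Jorgensen; see \cite[Ex.~2.15]{CW15}. Let
\[Q'=k[[x_1,\dots,x_g,y_1,\dots,y_g]]/(x_1y_1,\dots,x_gy_g)\quad\text{and}\quad V'=Q'/(y_1,\dots,y_g).\]
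The ideal $(x_1,\dots,x_g)$ is q.c.i.\ of type $(g,g)$, with $z_j=y_jv_j$. Its complete Tate complex $T'$ is exact, and is obtained by joining its Tate complex $P'$ to $\Sigma^{-1}\Hom_{Q'}(P',Q')$ by multiplication by $y_1\cdots y_g$. The $y_j$ vanish on $V'$, and the $x_j$ form a regular sequence on $V'$. So $\HH_i(T'\otimes V')\neq0$ exactly when $i$ is one of $0,2,4,\dots$ or one of $-g-1,-g-3,\dots$.

The module $V'$ is maximal Cohen--Macaulay over the Gorenstein ring $Q'$; so it is a $(g+1)$-st syzygy of a maximal Cohen--Macaulay module $M$. For $1\le i$,
\[\HH_i(P'\otimes M)\cong\HH_{i-g-1}(T'\otimes V').\]
As in Observation~\ref{recognize}, the ideal generated by the $x_j$ in the Cohen--Macaulay ring $Q'\ltimes M$ has type $(g,g)$. The positive degrees in which its Tate complex has homology are exactly $g+1,g+3,\dots$. Thus a test set contains one of these integers.

\medskip\noindent(a) Suppose that neither (i) nor (ii) holds. Choose $N$, with $g<N$ and $N\equiv g+1$, so that none of $N,N+2,\dots$ is in $\Z$. Choose $a\in\{0,1\}$ with $a\equiv N$. Put
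\[\N=\{-a,\dots,N\}\setminus\Z,\qquad f=N+a+g,\qquad A=\Sigma^{N+a}k\oplus\bigoplus_{j\in\N}\Sigma^{j+a}(\Lambda\oplus\Lambda).\]
The equation in (\ref{serreA}) holds with $\epsilon=1$ and, for $-a\le i\le N+g-1$,
\[\pi_{i+a}=2\sum_{j\in\N}\binom{g-1}{i-j}+\begin{cases}(-1)^{i+a+1}&\text{if $i<N$,}\\0&\text{if $N\le i$.}\end{cases}\]
If the interval $[i-g+1,i]$ meets $\N$, then $\pi_{i+a}$ is positive. If it does not, then it is contained in $[1,N-1]$, because $-a$, $0$, and $N$ are in $\N$. Hence it is contained in $\Z$. Since (i) fails, $i-g+1$ is odd. Thus $i\equiv g\equiv a+1$ and $\pi_{i+a}=1$. So $A$ satisfies Data~\ref{A}.

Let $M'$ be an $a$-th syzygy of the module given by Theorem~\ref{modules}. For $1\le i$, one has $\Tor_i^Q(S,M')\neq0$ exactly when $i\in\N\cup\{N,N+2,\dots\}$. This set is disjoint from $\Z$; in particular, it does not contain $1$. By Observation~\ref{recognize}, the ideal $(b)$ of $Q\ltimes M'$ shows that $\Z$ is not a test set.
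\end{proof}

\section{Application: The range of the theorem of Kustin and \c{S}ega.}

We now return to bands of consecutive degrees, and to the complete Tate complex $T$.

\begin{corollary}\label{range}
Let $I$ be an ideal of type $(f,g)$ in a local ring, $P$ be its minimal two-step Tate complex, and $s=f-g-\grade I$. The following statements are equivalent{\rm:}
\begin{enumerate}[\rm(a)]
\item $\HH_i(P)=0$ for $g+1$ consecutive positive values of $i${\rm;}
\item $\HH_i(P)=0$ for $0\ll i${\rm;}
\item $0\le s$, and the top nonzero homology of $P$ is in degree $s${\rm;} and
\item $g\le f$, and $T$ is exact.
\end{enumerate}
If $s\le1$ or $g=1$, then these statements hold if and only if $I$ is q.c.i.

On the other hand, for all integers $f,g,s$ with $2\le g$, $2\le s$, and $g+s\le f$, there is an ideal with these invariants which satisfies {\rm(a)--(d)} and is not q.c.i. The ambient ring can be chosen Cohen--Macaulay of dimension $f-g-s$, and Gorenstein if $(g,s)\neq(2,3)$.
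\end{corollary}
\begin{proof}
Proposition~\ref{two}, with $n=m+1$, shows that (a) implies (b). Observation~\ref{top} shows that (b) implies (c), and (c) clearly implies (a) and $g\le f$. The equivalence with (d) now follows from \ref{complete}.

A q.c.i.\ ideal satisfies (b). Conversely, if (c) holds and $s\le1$, then $P$ is acyclic, because $\HH_1(P)=0$. If (b) holds and $g=1$, then Theorem~\ref{main}(a) applies.

For the examples, apply Corollary~\ref{patterns}. Take $\N=\{0,2,3\}$ if $(g,s)=(2,3)$, and $\N=\{0,\dots,s\}\setminus\{1,s-1\}$ otherwise. Then adjoin $f-g-s$ power series variables to the ring and to the ideal. This changes neither $g$, nor $s$, nor $\HH(P)$.
\end{proof}

\begin{remark}\label{compare}
We compare these results with earlier ones.
\begin{enumerate}[\rm(1)]
\item The rigidity statement \cite[Cor.~7.1]{KS18} is the case $g\le f$, $s\le0$ of Corollary~\ref{range}, combined with \ref{complete}. For $2\le g$ and unrestricted $s$, Theorem~\ref{main}(a) shows that a band of consecutive positive degrees detects q.c.i.\ ideals if and only if it contains $2,\dots,g+1$.

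\item The vanishing theorems of Jorgensen \cite{Jo99} and of Avramov and Buchweitz \cite{AB00}, and Bergh's versions \cite{Be08} for non-consecutive degrees, concern Tate homology or the degrees above the CI-dimension. They cannot detect the examples in Corollary~\ref{range}, since $T$ is exact for these examples.

\item The statement which is attributed to Lutz \cite{L16} in \cite[Thm.~7.3]{KS18} assumes $0\le s$, and deduces that $I$ is q.c.i.\ from the vanishing of $\HH_i(P)$ for $g+s+1$ consecutive values $2\le i$. If $P$ is the minimal Tate complex, then this statement is true for $s\le1$ or $g=1$ and false otherwise, by Corollary~\ref{range}. This comment concerns only the formulation printed in \cite{KS18}; we make no claim about the formulation in \cite{L16}.
\end{enumerate}
\end{remark}

\end{document}
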